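\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.\,\ }}{\hfill\mbox{$\Box$}\smallskip}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\at}{\alpha_{\mathrm{typ}}}

\begin{document}

\title{On the Distance from a Diffusing Trap\\ to the Nearest Surviving Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trap diffuses through a one dimensional gas of diffusing particles and removes those it meets. We prove that its mean distance to the nearest survivor grows with an exponent which increases continuously from $\frac14$ to $\frac12$ with the ratio of the diffusion constants, as Schoonover, ben-Avraham, Havlin, Kopelman and Weiss observed numerically. We disprove the formula they proposed for it and show that the typical distance has a strictly smaller exponent.
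\end{abstract}

\section{Introduction}
Smoluchowski's theory of diffusion limited reactions is built on a single trap absorbing a gas of independent particles. In one dimension the trap clears a growing region around itself, and the usual measure of this region is the distance to the nearest surviving particle. The distance is of order $t^{1/4}$ if the trap is at rest~\cite{WKH:89,RedBen:90} and of order $t^{1/2}$ if the particles are at rest~\cite{BenWei:89}. When both move, the mean density seen from the trap is that of a fixed trap with the two diffusion constants added. This does not determine the distance, because the motion of the trap correlates all of the particles.

We start the particles from a Poisson process of intensity 1 on $\R$ and let them follow independent standard Brownian motions. The trap starts at the origin and follows $\beta$ times another independent standard Brownian motion, so $\beta^2$ is the ratio of the diffusion constants. A particle is removed when it first meets the trap. Let $L_t$ be the distance at time $t$ from the trap to the nearest survivor and let $R_t$ be the distance to the nearest survivor on its right. The empty interval around the trap then has mean length $2\E R_t$.

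In 1991 Schoonover, ben-Avraham, Havlin, Kopelman and Weiss~\cite{SBHKW:91} found in simulations that the mean distance grows like $t^\alpha$ with an exponent depending on $\beta$. They suggested the expression
\begin{equation}\label{e:guess}
\alpha=\frac1\pi\arctan\sqrt{1+2\beta^2}.
\end{equation}
To our knowledge even the existence of the exponent has not been proved for any $0<\beta<\infty$. Our first result establishes it and shows that three natural ways of measuring the distance give three different answers.

\begin{maintheorem}\label{t:main}
For every $\beta>0$ there are constants $\frac14<\at<\alpha_L<\alpha_R<\frac12$ such that
\[
\E L_t=t^{\alpha_L+o(1)},\qquad \E R_t=t^{\alpha_R+o(1)},
\]
while $\log L_t/\log t$ and $\log R_t/\log t$ converge in probability to $\at$. Each of the three exponents is a continuous and strictly increasing function of $\beta$.
\end{maintheorem}

Theorem~\ref{t:moments} gives a variational formula for the exponents of all positive moments. We do not evaluate it in closed form, but we can analyse it for slow and for fast traps.

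\begin{maintheorem}\label{t:asymp}
As $\beta\to0$,
\[
\at=\frac14+\frac{\beta^2}{4\pi}+O(\beta^{5/2}),\qquad \alpha_L=\at+O(\beta^3),\qquad
\alpha_R=\frac14+\frac{3\beta^2}{8\pi}+O(\beta^{5/2}),
\]
and as $\beta\to\infty$,
\[
\at=\frac12-\frac1{\beta^2}+O(\beta^{-3}),\qquad \alpha_R=\frac12-\frac{3}{8\beta^2}+O(\beta^{-3}).
\]
The expression~\eqref{e:guess} is strictly larger than all three exponents when $\beta>0$ is small and strictly smaller than all three when $\beta^2\geq17$.
\end{maintheorem}

Unlike in the two solvable cases, no deterministic rescaling of $R_t$ has a limit law on $(0,\infty)$.

\begin{maintheorem}\label{t:clt}
For every $\beta>0$, $(\log R_t-\at\log t)/\sqrt{\log t}$ converges in distribution to a centred normal law with positive variance.
\end{maintheorem}

In Section~\ref{s:lattice} we transfer these results to the lattice.

\begin{maincoro}\label{c:lattice}
Place independent Poisson numbers of particles of mean $K>0$ on the sites of $\Z$. Let the particles and the trap perform continuous time simple random walks of rates $1$ and $\beta^2$ respectively, and remove a particle when it shares a site with the trap. Then Theorems~\ref{t:main}--\ref{t:clt} hold with the same exponents.
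\end{maincoro}

The closest rigorous work is that of Mallein and Mi\l o\'s~\cite{MalMil:18}. They showed that the probability that a Brownian motion stays above a frozen sample of $\beta$ times another one until time $T$ is $T^{-\gamma(\beta)+o(1)}$, with $\gamma(\beta)>\frac12$. The value $\at=\gamma/(1+2\gamma)$ follows quickly from their theorem. The mean distances are instead produced by polynomially rare paths of the trap, so most of our work concerns the large deviations of this conditional probability. Along the way we find that $\gamma(\beta)\sim\beta^2/4$ as $\beta\to\infty$, in agreement with the quadratic growth conjectured in~\cite{MalMil:18}.

\section{Basic results}
Let $B$ and $W$ be independent standard Brownian motions and let $Z$ be a standard normal variable. For $x>0$ and a continuous function $w$ with $w(0)=0$ define
\[
P_T(x,w)=\P[x+B_s>w(s)\hbox{ for all }s\leq T],\qquad F^x_T(w)=-\log P_T(x,w),
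\]
and write $F_T=F^1_T$. Time will be measured on a logarithmic scale, $T=e^n$ with $n$ real. We set
\[
\Phi^\pm_n=F_{e^n}(\pm\beta W),\qquad \Phi^R_n=\Phi^+_n,\qquad \Phi^L_n=\min\{\Phi_n^+,\Phi_n^-\},
\]
all of which are non-decreasing in $n$. A statement about $(D_t,\Phi_n)$ is meant to hold for both $(L_t,\Phi^L_n)$ and $(R_t,\Phi^R_n)$. Constants $c,C>0$ may depend on $\beta$ unless we say otherwise.

We first condition on the path of the trap and reverse time. Sly~\cite{Sly:16} uses the same Poisson description for the particles in front of a growing aggregate.

\begin{lemma}\label{l:poisson}
For all $t,r>0$ and with $n=\log(t/r^2)$,
\[
\P[D_t>r]\geq \E\exp(-2re^{-\Phi_n}),\qquad \P[D_t>2r]\leq\E\exp(-re^{-\Phi_n}).
\]
\end{lemma}
\begin{proof}
If the trap is at $X_s$ at time $s$ then $W_s=(X_{t-s}-X_t)/\beta$ is a Brownian motion on $[0,t]$. Given $X$ the particles survive independently, so the survivors at time $t$ form a Poisson process. Brownian motion is reversible for Lebesgue measure, so the intensity at $X_t\pm x$ is $u^\pm(x)=P_t(x,\pm\beta W)$. Hence
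\[
\P[R_t>r\mid X]=\exp\Big(-\int_0^ru^+\Big),\qquad \P[L_t>r\mid X]=\exp\Big(-\int_0^r(u^++u^-)\Big).
\]
As $u^\pm$ is increasing, $\int_0^ru^\pm\leq ru^\pm(r)\leq\int_0^{2r}u^\pm$. By Brownian scaling $(u^+(r),u^-(r))$ has the law of $(e^{-\Phi^+_n},e^{-\Phi^-_n})$.
\end{proof}

If $r\geq\sqrt t$ and $\beta\max_{s\leq t}|W_s|\leq r/2$ then $u^\pm(r)\geq\P[|Z|<\frac12]\geq\frac13$. The same proof therefore gives
\begin{equation}\label{e:far}
\P[D_t>2r]\leq e^{-r/3}+4e^{-r^2/(8\beta^2t)}\qquad\hbox{for }r\geq\sqrt t.
\end{equation}

Let $H$ be the Cameron--Martin space on $[0,T]$, with $\langle g,h\rangle=\int_0^Tg'h'\,ds$. The next lemma collects standard Gaussian facts. The convexity was also used in~\cite{MalMil:18}.

\begin{lemma}\label{l:gauss}
The function $F=F_T^x$ is increasing and convex. At each $w$ it has a gradient $m_w\in H$ along $H$, which satisfies $\|m_w\|^2\leq2F(w)$, and for all $h\in H$,
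\begin{gather}
0\leq F(w+h)-F(w)-\langle m_w,h\rangle\leq\tfrac12\|h\|^2,\label{e:taylor}\\
\big|\sqrt{2F(w+h)}-\sqrt{2F(w)}\big|\leq\|h\|.\label{e:lip}
\end{gather}
\end{lemma}
\begin{proof}
Monotonicity is clear. The set of pairs $(b,w)$ with $x+b>w$ on $[0,T]$ is convex, so $F$ is convex by the log-concavity of Wiener measure. With $A=\{x+B>w\hbox{ on }[0,T]\}$ the Cameron--Martin formula reads
\[
F(w+h)=F(w)+\tfrac12\|h\|^2-\log\E\Big[e^{-\int h'dB}\,\Big|\,A\Big].
\]
So the gradient exists and is given by $\langle m_w,h\rangle=\E[\int h'dB\mid A]$. The upper bound in~\eqref{e:taylor} is Jensen's inequality and the lower bound is convexity. Taking $h=-m_w$ and using $F\geq0$ gives $\|m_w\|^2\leq2F(w)$. Then~\eqref{e:taylor} shows that $2F(w+h)\leq(\sqrt{2F(w)}+\|h\|)^2$, and exchanging $w$ and $w+h$ gives~\eqref{e:lip}.
\end{proof}

By the reflection principle $F_T^x(0)=\frac n2+O(1)$ for fixed $x$ and $n\geq0$. To compare a rough path $y$ with the zero path we enclose it between elements of $H$. For $k\in\Z$ let
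\[
a_k(y)=\Big(\max_{s\leq e^{k+1}}|y(s)|-\tfrac12\Big)_+,\qquad S_n(y)=\sum_{k\leq\lceil n\rceil}e^{-k}a_k(y)^2 .
\]
The $a_k$ are non-decreasing and vanish when $k$ is very negative. The piecewise linear function with $h(e^k)=a_k(y)$ therefore satisfies
\begin{equation}\label{e:envelope}
|y|\leq h+\tfrac12,\qquad \|h\|^2\leq2S_n(y).
\end{equation}

We will use the FKG inequality for Brownian motion~\cite{Barbato:05}, which says that events increasing in the path are positively correlated. We also need the following result.

\begin{theorem}[{\cite[Theorem 1.1]{MalMil:18}}]\label{t:MM}
As $n\to\infty$, $\Phi_n^+/n$ converges in $L^1$ to a constant $\gamma=\gamma(\beta)$. The function $\gamma$ is continuous and strictly increasing on $[0,\infty)$, with $\gamma(0)=\frac12$.
\end{theorem}

The statement in~\cite{MalMil:18} also constrains the endpoint, for instance by $B_T>\beta W_T$. By the FKG inequality this changes $\Phi_n^+$ by an amount bounded in $L^1$. It follows that $\Phi_n/n\to\gamma$ in probability in both of our cases. Now define
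\[
I(x)=-\limsup_{n\to\infty}\frac1n\log\P[\Phi_n\geq xn],\qquad x\geq0,
\]
and write $I_L$ or $I_R$ when the case matters. This function is non-decreasing and vanishes on $[0,\gamma)$. It is finite, since $\Phi^L_n\geq xn$ whenever $\beta W_{1/2}$ and $-\beta W_1$ both exceed $1+\sqrt{2xn}$.

By~\eqref{e:lip} the variable $(2\Phi_n^+)^{1/2}$ is a $\beta$-Lipschitz function of $W$ along $H$. By Gaussian concentration (see~\cite{Bogachev:98}) it differs from its median by more than $\beta y$ with probability at most $2e^{-y^2/2}$. Its median is $(1+o(1))\sqrt{2\gamma n}$, and so
\begin{equation}\label{e:conc}
I(x)\geq\beta^{-2}(\sqrt x-\sqrt\gamma)_+^2,\qquad \|\Phi_n^+-\E\Phi_n^+\|_{L^4}\leq C\sqrt n\quad(n\geq1).
\end{equation}

\section{Proof of Existence of the Exponents}
We begin by showing that a deviation which is possible along a subsequence of scales is possible, at the same cost, at all large scales.

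\begin{lemma}\label{l:concat}
For $0<x'<x$ we have $\liminf_{N\to\infty}\frac1N\log\P[\Phi_N\geq x'N]\geq-I(x)$.
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ with $(1-\epsilon)x>x'$ and take $n$ large in a sequence attaining the limit superior which defines $I(x)$. Let $\lambda=1+n^2e^n$, $T_j=\lambda^j$ and $r_j=n\sqrt{T_j}$, so that $T_{j+1}=T_j+r_j^2e^n$. The processes
\[
W^j_s=(W_{T_j+r_j^2s}-W_{T_j})/r_j,\qquad 0\leq s\leq e^n,
\]
are independent Brownian motions. Let $E_j$ be the event that $\Phi_n$ computed from $W^j$ is at least $xn$ and that $\beta|W_{T_{j+1}}-W_{T_j}|\leq r_{j+1}/8$. As $I(x)$ is finite, for large $n$
\[
\P[E_j]\geq\P[\Phi_n\geq xn]-2e^{-cn^2}\geq\tfrac12\P[\Phi_n\geq xn].
\]
Suppose that the independent events $E_0,\ldots,E_{k-1}$ and $\{\beta|W_1|\leq r_0/8\}$ all hold. Summing a geometric series gives $1+\beta|W_{T_j}|\leq r_j/2$ for $j\leq k$.

Fix such a $W$. If $1+B>\beta W$ on $[0,T_k]$ then for each $j<k$ one of the events
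\begin{align*}
A_j&=\{r_j+B_s-B_{T_j}>\beta(W_s-W_{T_j})\hbox{ for all }s\in[T_j,T_{j+1}]\},\\
A'_j&=\{B_{T_j}>r_j/2\}
\end{align*}
occurs. The $A_j$ are independent and each has probability at most $e^{-xn}$. For $J\subset\{0,\ldots,k-1\}$ the sum $\sum_{j\in J}B_{T_j}/\sqrt{T_j}$ has variance at most $3|J|$, so $\P[\bigcap_{j\in J}A'_j]\leq e^{-n^2|J|/24}$. Since $\min\{a,b\}\leq a^\epsilon b^{1-\epsilon}$, for large $n$ we get
\[
P_{T_k}(1,\beta W)\leq\sum_Je^{-\epsilon n^2|J|/24}e^{-(1-\epsilon)xn(k-|J|)}\leq\big(2e^{-(1-\epsilon)xn}\big)^k.
\]
In the case of $\Phi^L$ the same bound holds for $-W$.

Now take $k=\lfloor N/\log\lambda\rfloor$. As $\log\lambda=n+O(\log n)$, this bound gives $\Phi_N\geq x'N$ provided first $n$ and then $N$ is large. Hence the limit inferior is at least $\log(\frac12\P[\Phi_n\geq xn])/\log\lambda$, which tends to $-I(x)$.
\end{proof}

\begin{theorem}\label{t:moments}
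For every $q>0$ we have $\E D_t^q=t^{\zeta(q)+o(1)}$ where
\begin{equation}\label{e:zeta}
\zeta(q)=\sup_{x\geq0}\frac{qx-I(x)}{1+2x}=\frac q2-\inf_{x\geq0}\frac{\frac q2+I(x)}{1+2x}.
\end{equation}
Moreover $\log D_t/\log t$ converges in probability to $\at=\gamma/(1+2\gamma)$.
\end{theorem}
\begin{proof}
For the lower bound let $0<x'<x$, $n=\log t/(1+2x')$ and $r=e^{x'n}$, so that $n=\log(t/r^2)$. By Lemmas~\ref{l:poisson} and~\ref{l:concat},
\[
\E D_t^q\geq e^{-2}r^q\,\P[\Phi_n\geq x'n]\geq t^{(qx'-I(x))/(1+2x')+o(1)},
\]
and we let $x'\uparrow x$.

For the upper bound let $\epsilon=1/(2k)$ with $k$ a large integer. Given $b\in[0,\frac12)$ put $x=b/(1-2b)$ and $n=(1-2b)\log t$, so that $xn=b\log t$. Lemma~\ref{l:poisson} with $r=t^{b+\epsilon}$ and the monotonicity of $\Phi_n$ in $n$ give
\[
\P[D_t>2t^{b+\epsilon}]\leq e^{-t^\epsilon}+\P[\Phi_n\geq xn]\leq t^{-I(x)/(1+2x)+o(1)}\leq t^{\zeta(q)-qb+o(1)}.
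\]
For each of $b=0,\epsilon,\ldots,\frac12-\epsilon$ the range $2t^{b+\epsilon}<D_t\leq2t^{b+2\epsilon}$ thus contributes at most $t^{\zeta(q)+2q\epsilon+o(1)}$ to $\E D_t^q$. So does the range $D_t\leq2t^\epsilon$, because $\zeta(q)\geq0$, while the range $D_t>2t^{1/2+\epsilon}$ contributes $o(1)$ by~\eqref{e:far}. Letting $\epsilon\to0$ proves the first claim.

Finally if $r=t^a$ with $0<a<\frac12$ and $n=\log(t/r^2)$, then $re^{-\Phi_n}=t^{a-\gamma(1-2a)+o(1)}$ in probability. This tends to 0 for $a<\at$ and to infinity for $a>\at$, so the last claim follows from Lemma~\ref{l:poisson}.
\end{proof}

To separate the mean from the typical value we need a perturbation of the trap which increases both $\Phi^+$ and $\Phi^-$ to first order at a cost of second order. We amplify its coarse motion and leave its fine motion unchanged.

\begin{lemma}\label{l:amplify}
There are constants $c,C>0$ and a process $V$ with the following properties as $n\to\infty$ through the integers. With probability tending to 1, for both signs and all $\epsilon>0$,
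\[
F_T(\pm\beta(W+\epsilon V))\geq\Phi_n^\pm+c\epsilon n.
\]
The law of $W+\epsilon V$ on $[0,T]$ has relative entropy at most $C\epsilon^2n$ with respect to Wiener measure.
\end{lemma}
\begin{proof}
For an integer $\ell$ let $V$ be the linear interpolation of $W$ at the times $0$ and $e^{j/\ell}$, $j\geq0$. Then $Y=W-V$ consists of independent Brownian bridges and is independent of $V$. Passing from $W$ to $W+\epsilon V$ multiplies $\ell n+1$ independent normal increments by $1+\epsilon$. Each contributes entropy $\epsilon+\epsilon^2/2-\log(1+\epsilon)\leq\epsilon^2$.

Let $M_k$ be the maximum of $|Y|$ on $[e^k,e^{k+1}]$. The variables $e^{-k}M_k^2$, $k\geq0$, are i.i.d.\ and their mean $\kappa_\ell$ tends to 0 as $\ell\to\infty$ by dominated convergence. For $k\geq0$ we have $a_k(\beta Y)^2\leq\beta^2(\max_{[0,1]}Y^2+\sum_{j=0}^kM_j^2)$, so the law of large numbers gives $\limsup_n S_n(\beta Y)/n\leq2\beta^2\kappa_\ell$ almost surely. With $h$ as in~\eqref{e:envelope} for $y=\beta Y$ we have $F_T(\pm\beta Y)\leq F_T^{1/2}(h)$. Hence by~\eqref{e:lip},
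\[
\limsup_n\tfrac1nF_T(\pm\beta Y)\leq\tfrac12(1+2\beta\sqrt{\kappa_\ell})^2 .
\]
As $\gamma>\frac12$ we can fix $\ell$ and $c>0$ so that the right side is at most $\gamma-2c$. Since $(1+\epsilon)W=(W+\epsilon V)+\epsilon Y$, convexity gives
\[
F_T(\pm\beta(W+\epsilon V))\geq\Phi_n^\pm+\epsilon\big(\Phi_n^\pm-F_T(\pm\beta Y)\big),
\]
and the lemma follows from Theorem~\ref{t:MM}.
\end{proof}

We apply this through the entropy inequality. If $\mathbb{Q}$ has relative entropy $\mathcal{H}$ with respect to $\P$ then for every event $A$,
\begin{equation}\label{e:entropy}
\mathbb{Q}[A]\log(1/\P[A])\leq\mathcal{H}+\log2 .
\end{equation}

\begin{lemma}\label{l:multi}
The ratio $\zeta(q)/q$ is strictly increasing. It tends to $\at$ as $q\to0$ and to $\frac12$ as $q\to\infty$.
\end{lemma}
\begin{proof}
The limit at infinity holds because $I$ is finite. The limit at 0 holds because $I$ vanishes on $[0,\gamma)$ while, by~\eqref{e:conc}, $I(x)/(1+2x)$ is bounded away from 0 on $[\gamma+\epsilon,\infty)$ for each $\epsilon>0$.

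Lemma~\ref{l:amplify} and~\eqref{e:entropy} give $I(\gamma+c\epsilon/2)\leq C\epsilon^2$. Taking $x=\gamma+c\epsilon/2$ in~\eqref{e:zeta} with $\epsilon$ small shows that $\zeta(q)>q\at$ for every $q>0$. Now the right side of~\eqref{e:zeta} is convex on $[0,\infty)$ and vanishes at 0, so $\zeta(q)/q$ is non-decreasing. If it took the same value at $q_1<q_2$ it would be constant on $(0,q_2]$ and hence equal to $\at$, a contradiction.
\end{proof}

\begin{proof}[Theorem~\ref{t:main}]
Write $\zeta_L,\zeta_R$ for the two versions of $\zeta$ and set $\alpha_L=\zeta_L(1)$ and $\alpha_R=\zeta_R(1)$. Theorem~\ref{t:moments} gives the limits. We have $\at>\frac14$ since $\gamma>\frac12$, and Lemma~\ref{l:multi} places $\alpha_L$ and $\alpha_R$ in $(\at,\frac12)$. The event $\{\Phi_n^+\geq xn\}$ is increasing in $W$ and $\{\Phi^-_n\geq xn\}$ is decreasing, so $I_L\geq2I_R$ by the FKG inequality. Hence $\alpha_L\leq2\zeta_R(\frac12)<\alpha_R$.

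By Theorem~\ref{t:MM}, $\at$ is continuous and strictly increasing in $\beta$. For the other two exponents we display the dependence on $\beta$ as $I^\beta$ and study
\[
d(\beta)=\frac12-\zeta(1)=\inf_x\frac{\frac12+I^\beta(x)}{1+2x}\in(0,\tfrac12).
\]
For any fixed $x_0\in(\frac12,\gamma)$ the infimum may be restricted to $x\geq x_0$. If $\lambda>1$ then convexity gives $F_T(\lambda w)\geq\lambda F_T(w)-(\lambda-1)F_T(0)$. So $I^{\lambda\beta}(y)\leq I^\beta(x)$ whenever $y<x+(\lambda-1)(x-\frac12)$, and therefore
\[
d(\lambda\beta)\leq\Big(1+(\lambda-1)\frac{2x_0-1}{2x_0+1}\Big)^{-1}d(\beta)<d(\beta).
\]
If $1<\lambda\leq2$ then convexity also gives $F_T(\lambda w)\leq F_T(w)+(\lambda-1)F_T(2w)$, so for $\epsilon\in(0,1)$,
\[
I^{\lambda\beta}(x)\geq\min\Big\{I^\beta((1-\epsilon)x),\ I_R^{2\beta}\Big(\frac{\epsilon x}{\lambda-1}\Big)\Big\}.
\]
By~\eqref{e:conc} the second term is at least $x$ for all $x\geq\frac12$ once $\lambda$ is close enough to 1, locally uniformly in $\beta$. Then $d(\lambda\beta)\geq(1-\epsilon)d(\beta)$, which proves continuity.
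\end{proof}

\section{Fast Traps}
When $\beta$ is large a surviving particle essentially follows the concave majorant of the wall. Let $K_T$ be the least concave majorant of $W$ on $[0,T]$ and define
\[
g_\sigma(s)=\int_0^s\min\{(K_T')_+,\sigma\}\,du,\qquad Q_T(\sigma)=\|g_\sigma\|^2 .
\]

\begin{lemma}\label{l:majorant}
We have $F_T(\beta W)\geq\frac12\beta^2Q_T(1)-\beta$. If $\beta\max_{s\leq T}(W_s-\sigma s)\leq\frac12$ then
\[
\sqrt{2F_T(\beta W)}\leq\beta\sqrt{Q_T(\sigma)}+\sqrt{2F_T^{1/2}(0)}.
\]
\end{lemma}
\begin{proof}
Write $g_1'(s)=\mu((s,T])$. The measure $\mu$ has mass at most 1 and is carried by the set where $K_T=W$, so
\[
\int W\,d\mu=\int K_T\,d\mu=\int_0^TK_T'g_1'\,ds\geq Q_T(1).
\]
If $1+B>\beta W$ on $[0,T]$ then $\int B\,d\mu\geq\beta Q_T(1)-1$. Given $W$ the left side is centred normal with variance $Q_T(1)$, and Markov's inequality for $\exp(\beta\int B\,d\mu)$ gives the first claim. For the second,
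\[
W-g_\sigma\leq K_T-g_\sigma\leq\int_0^T(K_T'-\sigma)_+\,ds=\max_{s\leq T}(W_s-\sigma s).
\]
Hence $F_T(\beta W)\leq F_T^{1/2}(\beta g_\sigma)$ and we apply~\eqref{e:lip}.
\end{proof}

The law of the majorant is known~\cite{Groeneboom:83,PitUri:12}. If $\tau$ is exponential with mean $u$ and independent of $W$, then $K_\tau$ consists of linear faces of total length $\tau$. Their lengths and increments form a Poisson process with intensity $e^{-s/u}s^{-1}ds\,\P[W_s\in dy]$. A face of length $s$ and increment $Z\sqrt s$ contributes $\min\{Z_+^2,\sigma^2s\}$ to $Q_\tau(\sigma)$. For $0\leq\theta<1$ and $y\geq0$ we therefore define
\[
\Lambda(\theta)=\E e^{\theta Z_+^2/2}-1=\tfrac12\big((1-\theta)^{-1/2}-1\big),\qquad J(y)=\sup_{0\leq\theta<1}\big(\theta y-\Lambda(\theta)\big).
\]
The function $J$ is continuous, and it is positive exactly when $y>\Lambda'(0)=\frac14$.

\begin{lemma}\label{l:fast}
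For all $\beta>0$ and $x\geq\frac12$,
\[
J\big(\beta^{-2}(\sqrt x-2^{-1/2})^2\big)\leq I_R(x)\leq J(\beta^{-2}x).
\]
Moreover $\beta/2\leq\sqrt\gamma\leq\beta/2+2^{-1/2}$.
\end{lemma}
\begin{proof}
First let $\tau$ have mean $T/n^2$, so that $\P[\tau>T]=e^{-n^2}$. The number of faces of length at least $n^2$ is Poisson with mean $(1+o(1))n$. Let $\Sigma$ be the sum of $Z_+^2/2$ over these faces. On $\{\tau\leq T\}$ Lemma~\ref{l:majorant} gives
\[
\Phi_n^+\geq F_\tau(\beta W)\geq\beta^2\min\{\Sigma,n^2/2\}-\beta .
\]
The law of large numbers for the compound Poisson variable $\Sigma$ shows that $\gamma\geq\beta^2/4$, and Cram\'er's theorem shows that $I_R(x)\leq J(\beta^{-2}x)$.

Next let $\tau$ have mean $T$ and take $\sigma=n^2$. The event $\beta\sup_{s\geq0}(W_s-\sigma s)>\frac12$ has probability $e^{-n^2/\beta}$. Restricting to the independent event $\{T\leq\tau\leq2T\}$ and using Lemma~\ref{l:majorant} at time $\tau$,
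\[
(e^{-1}-e^{-2})\,\P[\Phi_n^+\geq xn]\leq e^{-n^2/\beta}+\P\Big[\beta\sqrt{Q_\tau(\sigma)}\geq\sqrt{2xn}-\sqrt{n+C}\Big].
\]
By Campbell's formula, splitting the integral at $s=\sigma^{-2}$,
\begin{align*}
\log\E e^{\theta Q_\tau(\sigma)/2}&=\int_0^\infty\Big(\E e^{\theta\min\{Z_+^2,\sigma^2s\}/2}-1\Big)e^{-s/T}\frac{ds}s\\
&\leq1+\Lambda(\theta)(n+4\log n+1).
\end{align*}
Markov's inequality now gives the lower bound on $I_R$. Since $I_R$ vanishes on $[0,\gamma)$, it implies the upper bound on $\gamma$.
\end{proof}

\begin{proof}[Theorem~\ref{t:asymp}, large $\beta$]
As $\frac12-\at=1/(2+4\gamma)$, the expansion of $\at$ follows from Lemma~\ref{l:fast}. We have $\Lambda(\frac34)=\frac12$ and $\Lambda'(\frac34)=2$, so $\frac12+J(y)\geq\frac34y$ with equality at $y=2$. Taking $x=2\beta^2$ in~\eqref{e:zeta} gives
\[
\frac12-\alpha_R\leq\frac{3/2}{1+4\beta^2}\leq\frac3{8\beta^2}.
\]
Conversely, for $x\geq\frac12$ let $y=\max\{\frac23,\beta^{-2}(\sqrt x-2^{-1/2})^2\}$. Then $\frac12+I_R(x)\geq\frac34y$, while $1+2x\leq2\beta^2y(1+O(1/\beta))$ uniformly in $x$. By~\eqref{e:zeta} this is the matching lower bound.

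For the comparison with~\eqref{e:guess} note that $\frac12-\at\leq1/(2+\beta^2)$ for every $\beta$, whereas
\[
\frac12-\frac1\pi\arctan\sqrt{1+2\beta^2}=\frac1\pi\arcsin\frac1{\sqrt{2+2\beta^2}}\geq\frac1{\pi\sqrt{2+2\beta^2}}.
\]
It remains to observe that $(2+\beta^2)^2>2\pi^2(1+\beta^2)$ when $\beta^2\geq17$.
\end{proof}

\section{Slow Traps}
When $\beta$ is small $\Phi_n^\pm$ is close to a linear function of $W$. In this section $\beta\leq1$, $n\geq1$ and the constants $c,C$ do not depend on $\beta$. Let $m\in H$ be the gradient of $F_T^{1/2}$ at the zero path.

\begin{lemma}\label{l:norm}
We have $\|m\|^2=\frac2\pi n+O(1)$.
\end{lemma}
\begin{proof}
Let $x=\frac12$, let $\varphi_s$ be the density of $B_s$ and let $v(s,y)=P_s(y,0)$, so that $\partial_yv=2\varphi_s(y)$. By It\^o's formula the indicator of $\{x+B>0\hbox{ on }[0,T]\}$ equals $v(T,x)$ plus the integral of $2\varphi_{T-s}(x+B_s)\,dB_s$, stopped when $x+B$ hits 0. The formula for the gradient in Lemma~\ref{l:gauss} then gives
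\begin{align*}
v(T,x)\,m'(s)&=2\int_0^\infty\varphi_{T-s}(y)\big(\varphi_s(y-x)-\varphi_s(y+x)\big)dy\\
&=2\varphi_T(x)\,\P\Big[|Z|<x\sqrt{1/s-1/T}\Big].
\end{align*}
Since $v(T,x)=2x\varphi_T(x)(1+O(1/T))$, the function $m'$ is bounded, and for $1\leq s\leq T$ we have $m'(s)^2=\frac2\pi(\frac1s-\frac1T)(1+O(\frac1s))$. Integrating proves the lemma.
\end{proof}

Set $G=\beta\int_0^Tm'\,dW$ and define the remainders $\Xi^\pm$ by
\[
\Phi_n^\pm=\E\Phi_n^+\pm G+\Xi^\pm .
\]

\begin{lemma}\label{l:remainder}
If $\lambda\in\R$ and $\lambda^2\beta^3\leq c$ then $\limsup_n\frac1n\log\E e^{\lambda\Xi^\pm}\leq C\lambda^2\beta^3$.
\end{lemma}
\begin{proof}
By symmetry we may consider $\Xi^+$. Let $w=\beta W$, let $m_w$ be the gradient of $F_T$ at $w$ and put $S=S_n(W)$. Since $a_k(\beta W)\leq\beta a_k(W)$, by~\eqref{e:envelope} there is $h\in H$ with $|w|\leq h+\frac12$ and $\|h\|^2\leq2\beta^2S$. For any $g\in H$, Lemma~\ref{l:gauss} gives
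\begin{align*}
F_T(w)+\langle m_w,g\rangle&\leq F_T(w+g)\leq F_T^{1/2}(h+g)\\
&\leq F_T^{1/2}(0)+\langle m,h+g\rangle+\|h\|^2+\|g\|^2
\end{align*}
and also
\[
F_T(w)\geq F_T^{3/2}(-h)\geq F_T^{3/2}(0)-C\sqrt n\,\|h\|.
\]
Subtracting and choosing $g=\frac12(m_w-m)$ we obtain
\begin{equation}\label{e:grad}
\|m_w-m\|^2\leq C(1+\sqrt n\,\|h\|+\|h\|^2)\leq C(1+\beta n+\beta S).
\end{equation}

We next bound $S$. The mean of $e^{-k}a_k(W)^2$ is at most $C\min\{1,e^k\}$, using the fourth moment of the maximum when $k<0$, so $\E S\leq Cn$. Adding a Cameron--Martin function $g$ to $W$ changes $e^{-k/2}a_k$ by at most $C\sum_{j\leq k}e^{(j-k)/2}g_j$, where $g_j^2=\int_{e^j}^{e^{j+1}}(g')^2$. By Young's inequality $\sqrt S$ is therefore $C$-Lipschitz in Cameron--Martin directions. Gaussian concentration then gives $\E e^{\theta S}\leq Ce^{C\theta n}$ for $0\leq\theta\leq c$.

As the square of a Lipschitz function, $\Phi_n^+$ belongs to the Gaussian Sobolev space $W^{1,2}$ (see~\cite{Bogachev:98}). Hence so does $\Xi^+$, which is centred and has gradient $\beta(m_w-m)$. The Maurey--Pisier inequality~\cite{Pisier:86} states that $\E e^{f}\leq\E\exp(\frac{\pi^2}8\|\nabla f\|^2)$ for centred $f$. It extends from finite dimensions to $W^{1,2}$ by conditioning on finitely many coordinates. Applying it to $f=\lambda\Xi^+$ and using~\eqref{e:grad} completes the proof.
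\end{proof}

\begin{proof}[Theorem~\ref{t:asymp}, small $\beta$]
Let $\eta=\sqrt\beta$ and $|\theta|\leq1$. Two applications of H\"older's inequality give
\[
\frac{\big(\E e^{\theta G/(1+\eta)}\big)^{1+\eta}}{\big(\E e^{-\theta\Xi^+/\eta}\big)^{\eta}}\leq\E e^{\theta(G+\Xi^+)}\leq\big(\E e^{(1+\eta)\theta G}\big)^{\frac1{1+\eta}}\big(\E e^{(1+1/\eta)\theta\Xi^+}\big)^{\frac\eta{1+\eta}}.
\]
The variable $G$ is centred normal with variance $\beta^2\|m\|^2$. So for small $\beta$, Lemmas~\ref{l:norm} and~\ref{l:remainder} show that
\begin{equation}\label{e:mgf}
\limsup_n\Big|\frac1n\log\E e^{\theta\Phi_n^+}-\theta\gamma-\frac{\theta^2\beta^2}\pi\Big|\leq C\beta^{5/2}.
\end{equation}
At $\theta=-1$ the expectation is the probability that $1+B-\beta W$ stays positive until time $T$, which is of order $T^{-1/2}$. Therefore
\[
\gamma=\frac12+\frac{\beta^2}\pi+O(\beta^{5/2}),
\]
and the expansion of $\at$ follows.

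For $L_t$ the linear terms cancel, since $\Phi_n^L\leq\E\Phi_n^++\frac12(\Xi^++\Xi^-)$. Lemma~\ref{l:remainder} with $\lambda=1$ gives $I_L(x)\geq x-\gamma-C\beta^3$, so $\at\leq\alpha_L\leq\at+C\beta^3$ by~\eqref{e:zeta}.

For $R_t$ we use~\eqref{e:mgf} with $\theta=\frac12$ to get
\[
x-I_R(x)\leq\frac{x+\gamma}2+\frac{\beta^2}{4\pi}+C\beta^{5/2}\leq\frac{1+2x}4+\frac{3\beta^2}{4\pi}+C\beta^{5/2}.
\]
Only $x\geq\frac12$ matters in~\eqref{e:zeta}, so $\alpha_R\leq\frac14+\frac{3\beta^2}{8\pi}+C\beta^{5/2}$. In the other direction
\[
\P[G\geq\beta^2n/\pi]=\exp\big(-\beta^2n/(4\pi)+o(n)\big),
\]
while Lemma~\ref{l:remainder} with $\lambda=-\beta^{-1/2}$ gives $\P[\Xi^+\leq-C'\beta^{5/2}n]\leq e^{-\beta^2n}$ for a suitable absolute constant $C'$ and all large $n$. Thus $I_R(x)\leq\beta^2/(4\pi)$ at $x=\gamma+\beta^2/\pi-2C'\beta^{5/2}$. Substituting this $x$ into~\eqref{e:zeta} gives the matching lower bound.

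Finally the expression~\eqref{e:guess} equals $\frac14+\frac{\beta^2}{2\pi}+O(\beta^4)$, which exceeds $\alpha_R$ for small $\beta$.
\end{proof}

\section{Fluctuations}
In this section $\Phi_n=\Phi_n^+$ and constants may again depend on $\beta$. We show that $\Phi_n$ is nearly a sum of independent contributions from different scales.

\begin{lemma}\label{l:additive}
Let $n,k\geq2$ be real and let $N=n+k$. There is a copy $\Phi'_k$ of $\Phi_k$, independent of $\Phi_n$, such that $\Delta=\Phi_N-\Phi_n-\Phi'_k$ satisfies $\E|\Delta|\leq C\log N$ and $\|\Delta\|_{L^2}\leq CN^{2/5}$.
\end{lemma}
\begin{proof}
Let $T=e^n$ and $W'_s=W_{T+s}-W_T$. By the Markov property and the FKG inequality,
\[
P_{T+Te^k}(1,\beta W)\geq P_T(1,\beta W)\,\P[B_T\geq\beta W_T+\sqrt T\mid W]\,P_{Te^k}(\sqrt T,\beta W').
\]
Taking logarithms and expectations gives
\begin{equation}\label{e:subadd}
\E\Phi_{n+k}\leq\E\Phi_n+\E\Phi_k+C,
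\end{equation}
and this holds for all $n,k\geq0$.

Now put $r=N\sqrt T$, $\Phi_k'=-\log P_{r^2e^k}(r,\beta W')$ and $N'=\log(T+r^2e^k)$, so that $N\leq N'\leq N+3\log N$. By the Markov property,
\[
e^{-\Phi_{N'}}\leq e^{-\Phi_n-\Phi'_k}+\P[1+B_T-\beta W_T>r\mid W].
\]
The last term is at most $e^{-N^2/8}$ if $\beta|W_T|\leq r/4$. If in addition $\Phi_n+\Phi_k'\leq N^2/8$ then $\Delta'=\Phi_{N'}-\Phi_n-\Phi'_k$ is at least $-\log2$. By~\eqref{e:conc} we have $\E(\Phi_n+\Phi_k')^2\leq CN^2$, so these two conditions fail with probability at most $CN^{-2}$. The Cauchy--Schwarz inequality then shows that the negative part of $\Delta'$ has mean at most $C$.

By~\eqref{e:subadd} both $\Delta'$ and the non-negative variable $\Phi_{N'}-\Phi_N$ have mean at most $C\log N$. Hence $\E|\Delta|\leq C\log N$. Together with~\eqref{e:conc} this gives $\|\Delta\|_{L^4}\leq C\sqrt N$, and we conclude from $\|\Delta\|_{L^2}\leq\|\Delta\|_{L^1}^{1/3}\|\Delta\|_{L^4}^{2/3}$.
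\end{proof}

\begin{proof}[Theorem~\ref{t:clt}]
Lemma~\ref{l:additive} gives $|\E\Phi_{2n}-2\E\Phi_n|\leq C\log n$. Summing over successive doublings shows that $\E\Phi_n=\gamma n+O(\log n)$. With~\eqref{e:conc} the lemma also shows that the variance $v(n)$ of $\Phi_n$ satisfies
\[
v(n+k)=v(n)+v(k)+O\big((n+k)^{9/10}\big).
\]
By the de Bruijn--Erd\H{o}s version of the subadditive lemma $v(n)/n$ converges along the integers to some $\sigma^2$, and the same relation extends this to real $n$.

Suppose that $\sigma=0$ and take $\epsilon=n^{-1/2}$ in Lemma~\ref{l:amplify}. The probability of $\{\Phi_n\geq\gamma n+\frac c2\sqrt n\}$ would tend to 0 under Wiener measure and to 1 under laws of bounded relative entropy. This contradicts~\eqref{e:entropy}, so $\sigma>0$.

For fixed $j$, repeated use of Lemma~\ref{l:additive} couples $\Phi_n$ to a sum of $2^j$ independent copies of $\Phi_{n/2^j}$ with an error which is $o(\sqrt n)$ in $L^2$. The standardised summands have bounded fourth moments by~\eqref{e:conc}. Applying the Berry--Esseen theorem and letting first $n$ and then $j$ tend to infinity shows that $(\Phi_n-\gamma n)/\sqrt n$ converges in distribution to $\sigma Z$.

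Finally let $\log r=\at\log t+y\sqrt{\log t}+O(1)$ and $n=\log(t/r^2)$. Then $n\sim\log t/(1+2\gamma)$ and $\log r-\gamma n=(1+2\gamma)y\sqrt{\log t}+O(1)$. By Lemma~\ref{l:poisson}, $\P[R_t>r]$ converges to $\P[\sigma Z>(1+2\gamma)^{3/2}y]$.
\end{proof}

\section{Random walks}\label{s:lattice}
The particle system entered the proofs only through~\eqref{e:far} and through Lemma~\ref{l:poisson} with $t^\epsilon\leq r\leq t$ for some fixed $\epsilon>0$. For Corollary~\ref{c:lattice} it is enough to find lattice versions of these two estimates.

Jumps are never simultaneous, so a particle cannot pass the trap without being removed. Let $Y$ be the reversed path of the trap, seen from its position at time $t$, and let $U$ be an independent rate 1 walk. Given $Y$, the numbers of survivors at the displacements $\pm x$, $x\geq1$, from the trap are independent and Poisson with means $Ku^\pm(x)$, where
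\[
u^\pm(x)=\P[x+U_s>\pm Y_s\hbox{ for all }s\leq t\mid Y].
\]
By the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT:76} we can couple $U$ with $B$, and independently $Y$ with $\beta W$, so that each pair stays within distance $\log^2t$ on $[0,t]$ except with probability $\delta_t$. Here $\delta_t$ decays faster than every power of $t$. When the second coupling succeeds and $x>2\log^2t$,
\[
P_t(x-2\log^2t,\pm\beta W)-\delta_t\leq u^\pm(x)\leq P_t(x+2\log^2t,\pm\beta W)+\delta_t,
\]
and the upper bound holds for all $x\geq1$. Let $t^\epsilon\leq r\leq t$ and $n=\log(t/r^2)$. Summing the upper bound over $x\leq r/2$ and the lower bound over $2r\leq x\leq4r$ gives, for every $A$ and all large $t$,
\[
\P[D_t>4r]-t^{-A}\leq\E\exp(-Kre^{-\Phi_n})\leq\P[D_t>r/2]+t^{-A}.
\]
The proof of~\eqref{e:far}, with the usual tail bound for the maximum of a walk, gives
\[
\P[D_t>2r]\leq e^{-cr}+C\exp(-c\min\{r,r^2/t\})
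\]
for $r\geq\sqrt t$ and large $t$. The changed constants and the errors $t^{-A}$ do not affect the proofs of Theorems~\ref{t:moments} and~\ref{t:clt}, and this proves Corollary~\ref{c:lattice}.

\section{Open Problems}
We do not know the value of any of the three exponents at a single $\beta\in(0,\infty)$, and the case $\beta=1$ of equal diffusion constants would be especially interesting. Theorem~\ref{t:asymp} shows that as $\beta\to\infty$ the limit points of $\beta^2(\frac12-\alpha_L)$ lie in $[\frac38,1]$. Finding the constant should require the joint large deviations of the concave majorant and the convex minorant of Brownian motion.

One may also ask whether $t^{-\alpha_L}\E L_t$ and $t^{-\alpha_R}\E R_t$ converge, and for a description of the paths of the trap which carry these expectations.

\end{document}
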